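\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\vcomp}{C_{c}(V)}
\newcommand{\lw}{\ell^{2}_{\mu}(V)}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\title[Optimal conditions for essential self-adjointness]{Optimal conditions for the essential self-adjointness of discrete magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which lower bounds force a magnetic Schr\"odinger operator on a weighted graph to be essentially self-adjoint. Let $D$ be the intrinsic distance to the boundary and let $sp(s)$ be non-increasing. The quadratic form bound $H\geq \frac12p(D)^2-C$ suffices on every graph if and only if $\int_0^1 s\exp(2\int_s^1p)\,ds=\infty$. The case $p(s)=1/s$ contains a theorem of Milatovic and Truc. Local finiteness is not needed, and $C$ may be replaced by an unbounded function of Sears type. For an arbitrary lower bound on a fixed graph we give a necessary and sufficient condition, which yields converses to the Glazman--Povzner--Wienholtz and Carleman criteria.
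\end{abstract}

\maketitle

\section{Introduction and the main results}\label{S:main}

\subsection{The setting}
Throughout, $V$ is a countably infinite set and $\mu\colon V\to(0,\infty)$. The function $b\colon V\times V\to[0,\infty)$ is symmetric, vanishes on the diagonal, and satisfies
\begin{equation}\label{E:FC}
\sum_{y\in V}b(x,y)<\infty,\qquad \sum_{y\in V}\frac{b(x,y)^2}{\mu(y)}<\infty,\qquad\textrm{for all }x\in V.
\end{equation}
We refer to $(V,b,\mu)$ as a \emph{weighted graph} and write $x\sim y$ when $b(x,y)>0$. Condition~\eqref{E:FC} is automatic if the graph is \emph{locally finite}, that is, if each vertex has finitely many neighbors. We assume neither local finiteness nor connectedness. The \emph{weighted degree} is $\Deg(x):=\mu(x)^{-1}\sum_y b(x,y)$.

The Hilbert space $\lw$ has inner product $(u,v)=\sum_x\mu(x)u(x)\overline{v(x)}$ and norm $\|\cdot\|$. Its subspace of finitely supported functions is $\vcomp$.

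\subsection{Intrinsic and weakly intrinsic lengths}
A \emph{length} is a symmetric function $\sigma(x,y)\geq0$ defined for $x\sim y$. The $\sigma$-length of a path is the sum of $\sigma$ over its edges, and $d_\sigma$ is the corresponding path distance (infinite between different components). A \emph{ray} is an infinite path $x_0\sim x_1\sim\cdots$ with distinct vertices.

\begin{Def}
A length $\sigma$ is \emph{intrinsic} if $\sum_y b(x,y)\sigma(x,y)^2\leq\mu(x)$ for all $x\in V$. It is \emph{weakly intrinsic} if
\begin{equation}\label{E:weak}
\sum_{x,y\in V}b(x,y)\sigma(x,y)^2|u(x)||u(y)|\leq\|u\|^2,\qquad\textrm{for all }u\in\lw.
\end{equation}
\end{Def}

Intrinsic lengths are weakly intrinsic, because $2|u(x)||u(y)|\leq|u(x)|^2+|u(y)|^2$. Any intrinsic pseudo metric in the sense of~\cite{FLW,HKMW,MT} restricts to an intrinsic length. Another intrinsic length is
\begin{equation}\label{E:sigma0}
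\sigma_0(x,y):=\max\{\Deg(x),\Deg(y)\}^{-1/2}.
\end{equation}

\subsection{Distance to the boundary}
We call a ray \emph{singular} if $\Deg$ is unbounded along it. Given a length $\sigma$, put
\begin{equation}\label{E:D}
D(x):=\inf\{\sigma\textrm{-length of }\gamma\colon \gamma\textrm{ is a singular ray starting at }x\},
\end{equation}
with $\inf\emptyset=\infty$. For a path metric on a connected, locally finite graph, a ray of finite length converges to a point of the Cauchy boundary. In that case $D(x)$ is at least the distance from $x$ to the Cauchy boundary, which is positive and is the quantity used in~\cite{MT}.

\subsection{Magnetic Schr\"odinger operator}
A \emph{magnetic Schr\"odinger operator} on $(V,b,\mu)$ is an expression
\begin{equation}\label{E:H}
(Hu)(x)=\frac1{\mu(x)}\sum_{y\in V}b(x,y)\big(u(x)-e^{i\theta(x,y)}u(y)\big)+W(x)u(x),
\end{equation}
where $\theta$ is real and antisymmetric and $W$ is real. We write $\Delta_{b,\mu}+W$ if $\theta=0$. The second condition in~\eqref{E:FC} says exactly that $H\vcomp\subseteq\lw$, and it makes the sum in~\eqref{E:H} absolutely convergent for $u\in\lw$. The adjoint of the symmetric operator $H|_{\vcomp}$ is given by~\eqref{E:H} on $\{v\in\lw\colon Hv\in\lw\}$. Essential self-adjointness of $H$ always refers to $H|_{\vcomp}$.

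For $w\colon V\to[-\infty,\infty)$, the notation $H\geq w$ means that
\[
(Hu,u)\geq\sum_{x\in V}\mu(x)w(x)|u(x)|^2,\qquad\textrm{for all }u\in\vcomp,
\]
with $\infty\cdot0=0$. The pointwise inequality $W\geq w$ implies $H\geq w$.

\subsection{Statements of the results}
Milatovic and Truc~\cite[Theorem 1]{MT} showed that, on a locally finite graph with an intrinsic path metric, $H$ is essentially self-adjoint if $W\geq 1/(2D^2)-C$, where $D$ is the distance to the Cauchy boundary. Our first theorem says exactly how far this barrier can be lowered.

\begin{thm}\label{T:1}
Let $p\colon(0,\infty)\to[0,\infty)$ be such that $sp(s)$ is non-increasing, and set $p(\infty)=0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $p$ satisfies
\begin{equation}\label{E:test}
\int_0^1 s\,\exp\Big(2\int_s^1p(r)\,dr\Big)\,ds=\infty.
\end{equation}
\item[(b)] For every weighted graph and every weakly intrinsic length with $D>0$, every magnetic Schr\"odinger operator satisfying
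\[
H\geq\tfrac12\,p(D)^2-C
\]
for some constant $C$ is essentially self-adjoint.
\item[(c)] On the half-line $V=\{3,4,\dots\}$ with $b(n,n+1)=n$ and $\mu(n)=2n^{-3}$, the operator $\Delta_{b,\mu}+W$ is essentially self-adjoint whenever $W(n)\geq\frac12p(1/n)^2$ for all $n$.
\end{enumerate}
\end{thm}

\begin{rem}\label{R:logs}
Let $L_1(s)=\log(1/s)$ and $L_{j+1}=\log L_j$. For $N\geq1$ and $c\geq0$, define $p$ near zero by
\[
p(s)^2=\frac1{s^2}\Big(1-\sum_{j=1}^{N-1}\frac1{L_1\cdots L_j}-\frac{c}{L_1\cdots L_N}\Big),
\]
and put $p=0$ elsewhere. Near zero, the integrand in~\eqref{E:test} is comparable to $(sL_1\cdots L_{N-1}L_N^{c})^{-1}$. So this barrier is sufficient if and only if $c\leq1$. For instance,
\[
W\geq\frac1{2D^2}\Big(1-\frac{c}{\log(1/D)}\Big)
\]
near the boundary, with $W$ bounded below elsewhere, guarantees essential self-adjointness for $c=1$ and for no $c>1$.
\end{rem}

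The second theorem replaces the constant $C$ by an unbounded function. The graph may be incomplete and the operator unbounded from below at the same time.

\begin{thm}\label{T:2}
Let $\sigma$ be a weakly intrinsic length on a weighted graph, with $D>0$. Let $p$ be as in Theorem~\ref{T:1} and satisfy~\eqref{E:test}. Let $q\colon V\to[1,\infty]$ satisfy, for some constant $K$,
\[
|q^{-1/2}(x)-q^{-1/2}(y)|\leq K\sigma(x,y),\qquad\textrm{for all }x\sim y,
\]
and put
\begin{equation}\label{E:sigmaq}
\sigma_q(x,y):=\sigma(x,y)\big(\sigma(x,y)+\min\{q^{-1/2}(x),q^{-1/2}(y)\}\big).
\end{equation}
Assume that every singular ray $(x_n)$ with $\limsup q(x_n)=\infty$ has infinite $\sigma_q$-length. If
\[
H\geq\tfrac12\,p(D)^2-q,
\]
then $H$ is essentially self-adjoint.
\end{thm}

We now fix the graph and allow a completely arbitrary lower bound. A \emph{cut-off pair} is a pair $\Phi=(F,\phi)$ of finitely supported maps $F\colon V\to\mathbb C^N$, for some $N$, and $\phi\colon V\to\mathbb R$. With $\langle z,z'\rangle=\sum_j z_j\overline{z'_j}$, define
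\begin{equation}\label{E:rho}
\rho_\Phi(x,y):=\Big|\,|F(x)-F(y)|^2+i\big(\phi(x)-\phi(y)-2\IM\langle F(x),F(y)\rangle\big)\Big|^{1/2}.
\end{equation}
This is the Kor\'anyi distance between $\Phi(x)$ and $\Phi(y)$ in the Heisenberg group $\mathbb C^N\times\mathbb R$.

\begin{thm}\label{T:3}
Let $(V,b,\mu)$ be a weighted graph and let $w\colon V\to\mathbb R$. The following are equivalent.
\begin{enumerate}
\item[(a)] Every magnetic Schr\"odinger operator on $(V,b,\mu)$ with $H\geq w$ is essentially self-adjoint.
\item[(b)] For every $o\in V$ and $R>0$ there is a cut-off pair $\Phi=(F,\phi)$ such that, for all $u\in\lw$,
\begin{multline}\label{E:cert}
R\,\mu(o)|u(o)|^2+\frac12\sum_{x,y\in V}b(x,y)\rho_\Phi(x,y)^2|u(x)||u(y)|\\
\leq\sum_{x\in V}\mu(x)\big(1+w(x)|F(x)|^2+\phi(x)\big)|u(x)|^2.
\end{multline}
\end{enumerate}
\end{thm}

For two natural classes of operators the answer is purely metric.

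\begin{cor}\label{C:converse}
Let $(V,b,\mu)$ be a weighted graph.
\begin{enumerate}
\item[(i)] All magnetic Schr\"odinger operators that are bounded from below on $\vcomp$ are essentially self-adjoint if and only if there is a weakly intrinsic $\sigma$ with $\sum_n\sigma(x_n,x_{n+1})=\infty$ for every ray $(x_n)$.
\item[(ii)] All magnetic Schr\"odinger operators are essentially self-adjoint if and only if there is a weakly intrinsic $\sigma$ with $\sum_n\sigma(x_n,x_{n+1})^2=\infty$ for every ray $(x_n)$.
\end{enumerate}
\end{cor}

Part (i) becomes false if ``weakly'' is omitted; see Example~\ref{X:diamonds}.

\subsection{Some comments on the existing literature}
The inverse square barrier on graphs goes back to Colin de Verdi\`ere, Torki-Hamza and Truc~\cite{CTT2,CTT3}, who worked with bounded vertex degree. That restriction was removed in~\cite{MT}. Schmidt~\cite[Theorem 5.4]{Sch} allowed general intrinsic pseudo metrics, keeping the barrier $1/(2D^2)$ and imposing a finiteness condition away from the boundary. He also treats vector bundles and graphs violating the second condition in~\eqref{E:FC}, which we do not. Theorem~\ref{T:1} with $p(s)=1/s$ contains~\cite[Theorem 1]{MT}. It contains~\cite[Theorem 2]{MT} too, since the effective potential $W_e$ used there satisfies $H\geq W_e+W$.

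For smooth bounded domains in $\mathbb R^n$, optimal logarithmic corrections were found by G.~Nenciu and I.~Nenciu~\cite{NN}. The hierarchy in Remark~\ref{R:logs} is modelled on theirs, and~\eqref{E:test} is an integral form of their condition $(\Sigma.2)$. We also follow~\cite{NN,CTT2,MT} in using an Agmon-type identity. In those papers the cut-off functions are functions of $D$. On a graph, one edge can cross arbitrarily many dyadic scales of $D$, so we construct the cut-offs instead as maximal solutions of a discrete eikonal inequality. Long edges do affect the result: Example~\ref{X:monotone} shows that the monotonicity of $sp(s)$, which is not needed in~\cite{NN}, cannot be weakened to monotonicity of $p$. For such irregular barriers we have no explicit integral test, only Theorem~\ref{T:3}.

When $D\equiv\infty$, Theorem~\ref{T:1}(b) is a Glazman--Povzner--Wienholtz theorem. Results of this type appear in~\cite[Theorem 2.16]{GKS} and~\cite{KMN}, and for the Laplacian in~\cite{HKMW}. They require local finiteness or boundedness of $\Deg$ on balls. For Jacobi matrices, the sufficiency parts of Corollary~\ref{C:converse} correspond to the tests of Wouk~\cite{Wouk} and Carleman (see~\cite{Akh}); a Carleman-type test on graphs is in~\cite{GS}. We have not found the necessity parts, or Theorem~\ref{T:3}, in the literature. Criteria of another kind, involving the measure $\mu$ along paths, are given in~\cite{KL,Gol}.

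Theorem~\ref{T:2} extends the Sears-type results~\cite{Mil12} and~\cite[Theorem 3]{MT}. These assume local finiteness, the pointwise bound $W\geq-q$, and completeness for a length smaller than~\eqref{E:sigmaq}. It also contains the recent result~\cite[Theorem 2.1]{Mil25}. There $\rho$ is an intrinsic metric with $\Deg$ bounded on balls, $W\geq1-q$, and $\sum_yb(x,y)(q(x)-q(y))^2\leq C\mu(x)q(x)$; one takes for $\sigma$ a small multiple of $\rho(x,y)+|q^{1/2}(x)-q^{1/2}(y)|$. For the continuous background, including reductions of non-semibounded to semibounded operators on open sets, see~\cite{BMS,Bru}.

\section{Proof of Theorem~\ref{T:1}}\label{S:proof1}

We first dispose of vertices with infinitely many neighbors.

\begin{lem}\label{L:reduce}
Let $H$ be a magnetic Schr\"odinger operator on $(V,b,\mu)$. By deleting edges one can obtain a locally finite graph $(V,b',\mu)$ carrying a magnetic Schr\"odinger operator $H'$ such that $H'-H$ is bounded and non-negative.
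\end{lem}

\begin{proof}
Write $V=\{z_1,z_2,\dots\}$. By~\eqref{E:FC} there are $N_j\geq j$ with
\[
\sum_{k>N_j}\frac{b(z_j,z_k)^2}{\mu(z_j)\mu(z_k)}\leq2^{-j-1}.
\]
Delete the edges $\{z_j,z_k\}$ with $k>N_j$. Then $z_j$ has at most $N_j$ neighbors left. The operator
\[
(Bu)(x):=\frac1{\mu(x)}\sum_{y}\big(b(x,y)-b'(x,y)\big)e^{i\theta(x,y)}u(y)
\]
is symmetric and has Hilbert--Schmidt norm at most $1$. Take $H':=H+B+1$.
\end{proof}

Passing from $H$ to $H'$ preserves lower bounds and does not affect essential self-adjointness. When we do this, $\sigma$, $\sigma_0$, $D$ and the word ``singular'' will keep the meaning they have in the original graph. Both lengths remain weakly intrinsic, and every ray of the new graph is a ray of the original one.

Next comes a vector-valued form of the Agmon identity used in~\cite{CTT3,MT}. For a cut-off pair $\Phi=(F,\phi)$, set
\begin{equation}\label{E:k}
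\begin{gathered}
\Gamma(x,y):=\langle F(x),F(y)\rangle,\qquad \psi(x):=\Gamma(x,x)+i\phi(x),\\
k(x,y):=\psi(x)+\overline{\psi(y)}-2\Gamma(x,y).
\end{gathered}
\end{equation}
Then $k(y,x)=\overline{k(x,y)}$, $\RE k(x,y)=|F(x)-F(y)|^2$, and $|k|=\rho_\Phi^2$. Every finitely supported positive semi-definite kernel $\Gamma$ arises from some $F$. If $f$ is real and $\Phi=(f,0)$, then $\rho_\Phi(x,y)=|f(x)-f(y)|$.

\begin{lem}\label{L:identity}
Let $v\in\lw$ and $c(x,y):=b(x,y)e^{i\theta(x,y)}\overline{v(x)}v(y)$. For every cut-off pair,
\begin{equation}\label{E:identity}
\sum_{j=1}^N\big(H(\overline{F_j}v),\overline{F_j}v\big)=\RE(\psi Hv,v)+\frac12\sum_{x,y}c(x,y)k(x,y).
\end{equation}
If moreover $H\geq w$ and $Hv=\pm iv$, then
\begin{equation}\label{E:key}
\sum_x\mu\,\big(w|F|^2+\phi\big)|v|^2\leq\frac12\sum_{x,y}b(x,y)\rho_\Phi(x,y)^2|v(x)||v(y)|.
\end{equation}
\end{lem}

\begin{proof}
All sums converge absolutely by~\eqref{E:FC}. With $A:=\mu(\Deg+W)$ we have
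\begin{equation}\label{E:local}
\mu(x)\overline{v(x)}(Hv)(x)=A(x)|v(x)|^2-\sum_yc(x,y).
\end{equation}
Since $c(y,x)=\overline{c(x,y)}$, it follows that
\[
\RE(\psi Hv,v)=\sum_xA|F|^2|v|^2-\frac12\sum_{x,y}c(x,y)\big(\psi(x)+\overline{\psi(y)}\big).
\]
The left side of~\eqref{E:identity} equals $\sum_xA|F|^2|v|^2-\sum_{x,y}c(x,y)\Gamma(x,y)$. This proves~\eqref{E:identity}.

If $Hv=iv$, then $\RE(\psi Hv,v)=-\sum\mu\phi|v|^2$, and~\eqref{E:key} follows. If $Hv=-iv$, replace $\theta$ by $-\theta$ and $v$ by $\overline v$; this preserves the bound $H\geq w$.
\end{proof}

Condition~\eqref{E:test} enters through the following fact about sequences.

\begin{lem}\label{L:sequences}
Let $p$ be as in Theorem~\ref{T:1} and satisfy~\eqref{E:test}. Let $t_n>0$ be non-increasing with limit $0$. Then there is no sequence $a_n\geq0$ such that, for all $n\geq0$,
\begin{equation}\label{E:eikonal}
a_n-a_{n+1}\geq(t_n-t_{n+1})\big[(1+p(t_n)^2a_n^2)(1+p(t_{n+1})^2a_{n+1}^2)\big]^{1/4}.
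\end{equation}
\end{lem}

\begin{proof}
Let $h(s):=\min\{sp(s),1\}$ and $\eta(\tau):=1-h(e^{-\tau})$. The function $\eta$ is non-increasing, takes values in $[0,1]$, and satisfies
\begin{equation}\label{E:test2}
\int_0^\infty\exp\Big(-2\int_0^\tau\eta\Big)\,d\tau=\infty.
\end{equation}
Indeed, either $\eta$ vanishes eventually, or~\eqref{E:test2} is~\eqref{E:test} with $s=e^{-\tau}$. In particular, $\eta(\tau)\to0$.

Suppose that~\eqref{E:eikonal} holds. After discarding finitely many terms, $t_0\leq1$ and the non-decreasing sequence $h_n:=h(t_n)$ lies in $[1/2,1]$. Summing~\eqref{E:eikonal} shows that $\kappa_n:=a_n/t_n\geq1$. Put
\[
\delta_n:=\log\frac{t_n}{t_{n+1}},\qquad \xi_n:=\log\frac{\kappa_{n+1}}{\kappa_n},\qquad \ell_n:=\min\{\delta_n,4\}.
\]
The fourth root in~\eqref{E:eikonal} is at least $h_n\sqrt{\kappa_n\kappa_{n+1}}\,(1+\kappa_n^{-2})^{1/4}$, and $(1+z)^{1/4}\geq1+z/8$ for $0\leq z\leq1$. Dividing~\eqref{E:eikonal} by $2\sqrt{a_na_{n+1}}$ therefore gives
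\[
\sinh\frac{\delta_n-\xi_n}2\geq\Big(h_n+\frac1{16\kappa_n^2}\Big)\sinh\frac{\delta_n}2 .
\]
Equivalently, $\xi_n\leq\Xi(h_n+\kappa_n^{-2}/16)$, where
\[
\Xi(\gamma):=\delta_n-2\arsinh(\gamma S),\qquad S:=\sinh(\delta_n/2).
\]
We have $\Xi(1)=0$ and $-\Xi'(\gamma)=2S(1+\gamma^2S^2)^{-1/2}$, so that
\[
\ell_n/5\leq\tanh(\delta_n/2)\leq-\Xi'(\gamma)\leq4,\qquad\textrm{for }1/2\leq\gamma\leq2.
\]
The upper bound gives $\Xi(h_n)\leq4(1-h_n)$, and concavity of $\arsinh$ gives $\Xi(h_n)\leq\delta_n(1-h_n)$. The lower bound now yields
\[
\xi_n\leq(1-h_n)\ell_n-\frac{\ell_n}{80\kappa_n^2}.
\]
Since $e^{-z}\leq1-z/2$ on $[0,1]$, we obtain
\[
\kappa_{n+1}^2\leq e^{2(1-h_n)\ell_n}\big(\kappa_n^2-\ell_n/80\big).
\]
Let $P_n:=\exp\big(2\sum_{j<n}(1-h_j)\ell_j\big)$. Dividing by $P_{n+1}$ and summing, we get
\begin{equation}\label{E:finite}
\sum_{n}\ell_n/P_n\leq80\kappa_0^2.
\end{equation}

Now put $\tau_n:=\sum_{j<n}\ell_j$. Then $\tau_n\to\infty$, because $\sum\delta_j=\infty$. Also $\tau_n\leq\log(1/t_n)$, so $1-h_n\leq\eta(\tau_n)$. By monotonicity of $\eta$,
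\[
\sum_{j<n}(1-h_j)\ell_j\leq\sum_{j<n}\ell_j\eta(\tau_{j+1})+4\sum_{j<n}\big(\eta(\tau_j)-\eta(\tau_{j+1})\big)\leq\int_0^{\tau_n}\eta+4.
\]
Hence
\[
\frac{\ell_n}{P_n}\geq e^{-8}\int_{\tau_n}^{\tau_{n+1}}\exp\Big(-2\int_0^\tau\eta\Big)\,d\tau,
\]
and~\eqref{E:finite} contradicts~\eqref{E:test2}.
\end{proof}

We can now construct the cut-off functions. Let $\sigma$ be weakly intrinsic with $D>0$, pass to a locally finite graph by Lemma~\ref{L:reduce}, and put $w:=\frac12p(D)^2$. For $x\sim y$ and $s\geq t\geq0$, let
\[
\Theta_{xy}(s,t):=\frac{(s-t)^4}{(1+2w(x)s^2)(1+2w(y)t^2)}.
\]
This continuous function is non-increasing in $t$. In $s$ it increases strictly from $0$ to $\infty$, since $(s-t)^2/(1+2w(x)s^2)$ is non-decreasing. So the equation $\Theta_{xy}(s,t)=\sigma(x,y)^4$ has a unique solution $s=s_{xy}(t)\geq t$, which is continuous and non-decreasing in $t$. Define
\[
T_{xy}(t):=\max\{s_{xy}(t),\,t+\sigma_0(x,y)\}.
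\]
Then $T_{xy}$ is continuous and non-decreasing, and
\begin{equation}\label{E:Tlower}
T_{xy}(t)\geq t+\max\{\sigma(x,y),\sigma_0(x,y)\}.
\end{equation}

Call $f\colon V\to[0,\infty)$ a \emph{subsolution} if $f(x)\leq T_{xy}(f(y))$ for all $x\sim y$. A subsolution satisfies
\begin{equation}\label{E:edge}
(f(x)-f(y))^2\leq\sigma_0(x,y)^2+\sigma(x,y)^2\sqrt{G(x)G(y)},\qquad x\sim y,
\end{equation}
with $G=1+2wf^2$. We also note that~\eqref{E:weak} gives
\begin{equation}\label{E:schur}
\sum_{x,y}b(x,y)\Big(\sigma_0(x,y)^2+\sigma(x,y)^2\sqrt{G(x)G(y)}\Big)|v(x)||v(y)|\leq\|v\|^2+\|G^{1/2}v\|^2
\end{equation}
for any function $G\geq0$ such that $v$ and $G^{1/2}v$ lie in $\lw$.

\begin{prop}\label{P:cutoffs}
If~\eqref{E:test} holds, there are finitely supported subsolutions $f_1\leq f_2\leq\cdots$ such that $f_n(x)\to\infty$ for every $x\in V$.
\end{prop}

\begin{proof}
Let $\Omega_n$ be finite sets increasing to $V$. Let $f_n$ be the pointwise supremum of all subsolutions that are bounded by $n$ and vanish outside $\Omega_n$. Since each $T_{xy}$ is non-decreasing, $f_n$ is a subsolution. Clearly $f_n\leq f_{n+1}$. Moreover,
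\begin{equation}\label{E:bellman}
f_n(x)=\min\Big\{n,\ \min_{y\sim x}T_{xy}(f_n(y))\Big\},\qquad x\in\Omega_n,
\end{equation}
for otherwise the value at $x$ could be raised.

Let $f:=\lim f_n$ and suppose that $f(x_0)<\infty$. By~\eqref{E:bellman} and local finiteness, some $x_1\sim x_0$ satisfies $f_n(x_0)=T_{x_0x_1}(f_n(x_1))$ for infinitely many $n$. Thus $f(x_1)<\infty$ and $f(x_0)=T_{x_0x_1}(f(x_1))$. Repeating the argument, we obtain a path $(x_j)$ along which the numbers $a_j:=f(x_j)$ satisfy
\[
a_j=T_{x_jx_{j+1}}(a_{j+1}).
\]
By~\eqref{E:Tlower} the $a_j$ decrease strictly, so the path is a ray, and its $\sigma_0$-length and $\sigma$-length are both at most $a_0$. Finiteness of the $\sigma_0$-length shows that the ray is singular. Hence
\[
t_j:=\sum_{i\geq j}\sigma(x_i,x_{i+1})\geq D(x_j)>0,\qquad t_j\to0.
\]
As $p$ is non-increasing, $2w(x_j)\geq p(t_j)^2$. Finally, $a_j\geq s_{x_jx_{j+1}}(a_{j+1})$ means that $\Theta_{x_jx_{j+1}}(a_j,a_{j+1})\geq(t_j-t_{j+1})^4$. This implies~\eqref{E:eikonal}, contradicting Lemma~\ref{L:sequences}.
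\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:1}.}
(a)$\Rightarrow$(b). By Lemma~\ref{L:reduce}, and after adding a constant to $H$, we may assume that the graph is locally finite and $H\geq w+1$. Let $v\in\lw$ satisfy $Hv=\pm iv$. Apply~\eqref{E:key} to $\Phi=(f_n,0)$ and use~\eqref{E:edge} and~\eqref{E:schur}:
\[
\sum_x\mu\,(w+1)f_n^2|v|^2\leq\|v\|^2+\sum_x\mu\,wf_n^2|v|^2.
\]
Thus $\|f_nv\|\leq\|v\|$ for all $n$, which forces $v=0$. Both deficiency indices vanish.

\smallskip

(b)$\Rightarrow$(c). On the half-line in (c), the length $\sigma(n,n+1)=1/(n(n+1))$ is intrinsic. Indeed,
\[
\frac1{(n-1)n^2}+\frac1{n(n+1)^2}\leq\frac2{n^3}
\]
is equivalent to $n^2-3n-2\geq0$, which holds for $n\geq4$. At $n=3$ only the second term on the left is present. Since $\Deg$ is unbounded, $D(n)=1/n$.

\smallskip

(c)$\Rightarrow$(a). Suppose that the integral in~\eqref{E:test} converges. Then $sp(s)<1$ for all $s$. If $p\equiv0$, replace it by $1/(2s)$; the integral still converges. Put
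\[
h_n:=\frac{p(1/n)}n,\qquad W(n):=\frac12p(1/n)^2,\qquad H:=\Delta_{b,\mu}+W.
\]
The sequence $h_n\in[0,1]$ is non-decreasing and eventually positive, and $\mu(n)W(n)=h_n^2/n$.

Let $v$ solve $Hv=0$ with $v(3)=1$. The equation shows that $v$ is positive and non-decreasing. It also shows that $y_n:=n(v(n+1)-v(n))/v(n)$ satisfies $y_3=h_3^2/3$ and
\[
y_n=\frac{(n-1)y_{n-1}}{n-1+y_{n-1}}+\frac{h_n^2}n,\qquad n\geq4.
\]
If $y_{n-1}\leq h_{n-1}$, then $y_{n-1}\leq h_n$ and
\[
y_n\leq h_n-\frac{h_n^2}{n-1+h_n}+\frac{h_n^2}n\leq h_n.
\]
So $y_n\leq h_n$ for all $n$. Since $\int_{1/(n+1)}^{1/n}p\geq h_n\log(1+1/n)$, we get
\[
\log\frac{v(n+1)}{v(n)}\leq\frac{h_n}n\leq\int_{1/(n+1)}^{1/n}p(r)\,dr+\frac1{2n^2}.
\]
Consequently, for suitable constants $C_1$ and $C_2$,
\[
\|v\|^2\leq C_1\sum_{n\geq3}n^{-3}\exp\Big(2\int_{1/n}^1p\Big)\leq C_2\int_0^1s\exp\Big(2\int_s^1p\Big)\,ds<\infty.
\]
If $H$ were essentially self-adjoint, there would be $u_j\in\vcomp$ with $u_j\to v$ and $Hu_j\to0$ in $\lw$. Then $\sum\mu W|u_j|^2\leq(Hu_j,u_j)\to0$, so $Wv=0$. This is impossible, as $v>0$ and $W\not\equiv0$. $\hfill\square$

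\section{Proof of Theorem~\ref{T:2}}

By Lemma~\ref{L:reduce} we may assume that the graph is locally finite. We keep the notation of Section~\ref{S:proof1}; in particular $w=\frac12p(D)^2$ and $H\geq w-q$. Put $r:=q^{-1/2}/\max\{K,1\}$, so that
\[
0\leq r\leq1,\qquad qr^2\leq1,\qquad |r(x)-r(y)|\leq\sigma(x,y)\quad\textrm{for }x\sim y.
\]
Fix $v\in\lw$ with $Hv=\pm iv$. We must show that $v=0$. The barrier first gives extra decay of $v$ near the boundary.

\begin{lem}\label{L:decay}
We have $\sum_x\mu\,wr^2|v|^2\leq2\|v\|^2$.
\end{lem}

\begin{proof}
By~\eqref{E:Tlower}, $r$ is a subsolution. Hence so is $f:=\min\{f_n,r\}$, with $f_n$ as in Proposition~\ref{P:cutoffs}. Let $S_n$ be the set of vertices $x$ such that $f_n\geq1$ at $x$ and at all its neighbors. These sets increase to $V$.

If an edge has an endpoint in $S_n$, then $f=r$ at both endpoints, so $|f(x)-f(y)|\leq\sigma(x,y)$. Therefore~\eqref{E:edge} remains true with $G=1$ on $S_n$ and $G=1+2wf^2$ outside $S_n$. By~\eqref{E:key} and~\eqref{E:schur},
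\[
\sum_x\mu\,(w-q)f^2|v|^2\leq\|v\|^2+\sum_{x\notin S_n}\mu\,wf^2|v|^2.
\]
Since $qf^2\leq1$, this gives $\sum_{x\in S_n}\mu\,wr^2|v|^2\leq2\|v\|^2$. Let $n\to\infty$.
\end{proof}

This decay allows us to lengthen the edges. With $\widehat G:=1+2wr^2$, define the positive lengths
\begin{align*}
\lambda(x,y)&:=\max\big\{\sigma_0(x,y),\ \sigma(x,y)(\widehat G(x)\widehat G(y))^{1/4}\big\},\\
\nu(x,y)&:=\lambda(x,y)\big(\lambda(x,y)+\min\{r(x),r(y)\}\big).
\end{align*}
By~\eqref{E:schur} and Lemma~\ref{L:decay},
\begin{equation}\label{E:M}
\sum_{x,y}b(x,y)\lambda(x,y)^2|v(x)||v(y)|\leq6\|v\|^2.
\end{equation}

\begin{lem}\label{L:balls}
All balls for $d_\nu$ and for $d_\lambda$ are finite.
\end{lem}

\begin{proof}
We show that every ray $(x_n)$ has infinite $\nu$-length. If the ray is not singular, then $\nu\geq\sigma_0^2$ is bounded away from zero along it. If it is singular and $\limsup q(x_n)=\infty$, we use the hypothesis and $\nu\geq\sigma_q/\max\{K,1\}$.

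In the remaining case the ray is singular and $r(x_n)\geq c>0$ for large $n$. It then suffices to show that its $\lambda$-length is infinite. Since $\lambda\geq\sigma$, we may assume that its $\sigma$-length is finite. Then $t_n:=\sum_{j\geq n}\sigma(x_j,x_{j+1})\geq D(x_n)>0$ and $t_n\to0$. Condition~\eqref{E:test} forces $sp(s)\geq1/2$ for small $s$, so $\widehat G(x_n)\geq c^2/(4t_n^2)$ for large $n$. For such $n$,
\[
\lambda(x_n,x_{n+1})\geq\frac c2\cdot\frac{t_n-t_{n+1}}{\sqrt{t_nt_{n+1}}}\geq\frac c2\log\frac{t_n}{t_{n+1}},
\]
and the sum diverges.

As $\nu\leq\lambda(\lambda+1)$, every ray also has infinite $\lambda$-length. Finally, if a ball of radius $R$ were infinite, the self-avoiding paths of length at most $R+1$ starting at its center would form an infinite, locally finite tree. K\"onig's lemma would then produce a ray of finite length.
\end{proof}

The next lemma attaches a suitable $F$ to a given $\phi$. It uses the Szeg\H{o} kernel of a half-plane.

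\begin{lem}\label{L:szego}
Let $\varrho\geq0$ and $\phi$ be finitely supported real functions such that, for all $x\sim y$,
\begin{equation}\label{E:lift}
\begin{aligned}
|\varrho(x)-\varrho(y)|&\leq\lambda(x,y),\\
|\phi(x)-\phi(y)|&\leq\lambda(x,y)\big(\lambda(x,y)+\min\{\varrho(x),\varrho(y)\}\big).
\end{aligned}
\end{equation}
Then there is a cut-off pair $\Phi=(F,\phi)$ with $|F|=\varrho$ and $\rho_\Phi(x,y)^2\leq5\lambda(x,y)^2$ for $x\sim y$.
\end{lem}

\begin{proof}
Put $g:=\varrho^2$, $\psi:=g+i\phi$ and $Z(x,y):=\overline{\psi(x)}+\psi(y)$. Define $\Gamma(x,y):=0$ if $g(x)g(y)=0$, and otherwise
\[
\Gamma(x,y):=\frac{2g(x)g(y)}{Z(x,y)}=2\int_0^\infty g(x)e^{-s\overline{\psi(x)}}\,g(y)e^{-s\psi(y)}\,ds.
\]
This kernel is finitely supported and positive semi-definite, and $\Gamma(x,x)=g(x)$. So it comes from a map $F$ with $|F|=\varrho$, and $\psi$ agrees with~\eqref{E:k}.

Fix $x\sim y$, and write $Z$, $k$, $\lambda$ for the values at $(x,y)$. Put $\alpha:=|\phi(x)-\phi(y)|$. If $Z=0$, then $k=0$. Otherwise
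\[
k=\overline Z-\frac{4g(x)g(y)}Z=\frac{(g(x)-g(y))^2+\alpha^2}{Z}.
\]
We have $|Z|\geq g(x)+g(y)$ and $|Z|\geq\alpha$. Hence
\[
(g(x)-g(y))^2\leq\lambda^2(\varrho(x)+\varrho(y))^2\leq2\lambda^2|Z|
\]
and
\[
\alpha^2\leq\alpha\lambda^2+\alpha\lambda\varrho(x)\leq\lambda^2|Z|+\tfrac12\alpha^2+\tfrac12\lambda^2|Z|.
\]
Thus $\alpha^2\leq3\lambda^2|Z|$, and $|k|\leq5\lambda^2$.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:2}.}
Fix $o\in V$ and $R>0$, and let $\phi:=(R-d_\nu(o,\cdot))^+$. Let $S$ consist of the support of $\phi$ and its neighbors, and let
\[
\varrho:=\min\big\{r,\ (1-d_\lambda(S,\cdot))^+\big\}.
\]
By Lemma~\ref{L:balls}, $\phi$ and $\varrho$ are finitely supported. The first inequality in~\eqref{E:lift} holds because $\sigma\leq\lambda$. The second holds because $\varrho=r$ on $S$, and an edge with $\phi(x)\neq\phi(y)$ has both endpoints in $S$.

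Apply~\eqref{E:key} to the pair given by Lemma~\ref{L:szego}. Using $H\geq-q$, $q|F|^2\leq1$ and~\eqref{E:M}, we obtain
\[
R\,\mu(o)|v(o)|^2\leq\sum_x\mu\,\phi|v|^2\leq\|v\|^2+15\|v\|^2.
\]
Letting $R\to\infty$ gives $v(o)=0$. As $o$ is arbitrary, $v=0$. $\hfill\square$

\section{Proof of Theorem~\ref{T:3}}

Assume (b), and let $H\geq w$ and $Hv=\pm iv$ with $v\in\lw$. Comparing~\eqref{E:key} with~\eqref{E:cert} for $u=v$, we find $R\mu(o)|v(o)|^2\leq\|v\|^2$ for all $o$ and $R$. Hence $v=0$, and (a) holds.

For the converse we use the minimax theorem in the following form~\cite{Fan}. \emph{Let $\mathcal X$ be a non-empty compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be a non-empty convex subset of a real vector space. If $\Lambda\colon\mathcal X\times\mathcal Y\to\mathbb R$ is affine in each variable and continuous in the first, then $\inf_{\mathcal Y}\max_{\mathcal X}\Lambda=\max_{\mathcal X}\inf_{\mathcal Y}\Lambda$.}

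Let $\mathcal X$ be the set of pairs $(m,c)$, with $m\colon V\to[0,\infty)$ and $c\colon V\times V\to\mathbb C$, such that
\[
\sum_x\mu(x)m(x)\leq1,\qquad c(y,x)=\overline{c(x,y)},\qquad|c(x,y)|\leq b(x,y)\sqrt{m(x)m(y)}.
\]
This set is compact for pointwise convergence. It is convex because the geometric mean is concave.

\begin{lem}\label{L:minimax}
If \textup{(b)} fails, there is $(m,c)\in\mathcal X$ with $m\not\equiv0$ such that
\begin{equation}\label{E:div}
-\IM\sum_yc(x,y)=\mu(x)m(x),\qquad\textrm{for all }x\in V,
\end{equation}
and, for all $F\in\vcomp$ and $k$ associated with $(F,0)$ by~\eqref{E:k},
\begin{equation}\label{E:pos}
\frac12\sum_{x,y}c(x,y)k(x,y)\geq\sum_x\mu\,w|F|^2m.
\end{equation}
\end{lem}

\begin{proof}
Suppose that (b) fails for $o$ and $R$. Let $\mathcal Y$ be the convex cone of pairs $(\Gamma,\phi)$, where $\Gamma$ is a finitely supported positive semi-definite kernel and $\phi$ is a finitely supported real function. With $k$ as in~\eqref{E:k}, define
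\begin{align*}
\Lambda_0&:=\frac12\sum_{x,y}c(x,y)k(x,y)-\sum_x\mu(x)\big(w(x)\Gamma(x,x)+\phi(x)\big)m(x),\\
\Lambda&:=R\,\mu(o)m(o)+\Lambda_0.
\end{align*}
The function $\Lambda_0$ is real, and it is real-linear in $(m,c)$ and in $(\Gamma,\phi)$.

It is also continuous on $\mathcal X$. Indeed, $k$ is bounded and vanishes unless $x$ or $y$ belongs to a fixed finite set. For $Y\subset V$ and $(m,c)\in\mathcal X$,
\[
\sum_{y\notin Y}|c(x,y)|\leq\mu(x)^{-1/2}\Big(\sum_{y\notin Y}\frac{b(x,y)^2}{\mu(y)}\Big)^{1/2},
\]
so by~\eqref{E:FC} the double sum converges uniformly on $\mathcal X$.

For each $(\Gamma,\phi)\in\mathcal Y$, some $u$ with $\|u\|=1$ violates~\eqref{E:cert}. Take $m=|u|^2$ and $c(x,y)=b(x,y)|u(x)||u(y)|\,\overline{k(x,y)}/|k(x,y)|$, with $c=0$ where $k=0$. For this choice $\Lambda>1$. By the minimax theorem, there is a single $(m,c)\in\mathcal X$ for which $\Lambda\geq1$ on all of $\mathcal Y$.

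Evaluating at $(0,0)$ gives $m(o)>0$. Since $\mathcal Y$ is a cone, $\Lambda_0\geq0$ on $\mathcal Y$. The choice $\phi=0$ gives~\eqref{E:pos}. For $\Gamma=0$ we have
\[
\Lambda_0=\sum_x\phi(x)\Big(-\IM\sum_yc(x,y)-\mu(x)m(x)\Big),
\]
and~\eqref{E:div} follows because $\phi$ may have either sign.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:3}.}
Assuming that (b) fails, we construct from $(m,c)$ an operator violating (a). Choose $m'\colon V\to(0,\infty)$ with $\sum\mu(1+w^2)m'<\infty$, and put $v:=(m+m')^{1/2}\in\lw$. Let
\[
c'(x,y):=\Big(b(x,y)^2v(x)^2v(y)^2-(\IM c(x,y))^2\Big)^{1/2}+i\IM c(x,y).
\]
Then $c'-c$ is real, symmetric and non-negative. Moreover, $c'(x,y)=b(x,y)e^{i\theta(x,y)}v(x)v(y)$ for an antisymmetric $\theta$ with values in $(-\pi/2,\pi/2)$.

Let $H$ have this phase $\theta$. Formula~\eqref{E:local}, with $c'$ in place of $c$, and~\eqref{E:div} show that $\IM(vHv)=m$, whatever the potential. Since $v>0$, we can choose $W$ so that $\RE(vHv)=wm'$. Thus
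\[
v\,Hv=wm'+im.
\]
It follows that $|Hv|^2\leq w^2m'+m$, so $Hv\in\lw$. Also $\IM(Hv,v)=\sum\mu m>0$. The adjoint of $H|_{\vcomp}$ is therefore not symmetric, and $H$ is not essentially self-adjoint.

It remains to check that $H\geq w$. Every $u\in\vcomp$ has the form $\overline Fv$ with $F\in\vcomp$. By~\eqref{E:identity} for the pair $(F,0)$,
\begin{align*}
(Hu,u)&=\sum_x\mu\,w|F|^2m'+\frac12\sum_{x,y}c(x,y)k(x,y)\\
&\qquad+\frac12\sum_{x,y}(c'-c)(x,y)\,|F(x)-F(y)|^2.
\end{align*}
By~\eqref{E:pos}, this is at least $\sum\mu\,w|F|^2(m'+m)=\sum\mu\,w|u|^2$. $\hfill\square$

\medskip

\noindent\textbf{Proof of Corollary~\ref{C:converse}.}
Either condition on $\sigma$ implies $D\equiv\infty$. Sufficiency follows from Theorem~\ref{T:1} in case (i), and from Theorem~\ref{T:2} with $q\equiv\infty$ in case (ii). We turn to necessity.

In case (i), Theorem~\ref{T:3} provides, for given $o$ and $R>1$, a pair $\Phi$ satisfying~\eqref{E:cert} with $w=0$. Testing with $u$ supported at $o$ gives $1+\phi(o)\geq R$. From
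\[
\psi(x)=\psi(y)+k(x,y)+2\langle F(x)-F(y),F(y)\rangle,
\]
together with $|F(x)-F(y)|\leq\rho_\Phi(x,y)$ and $|F|^2\leq|\psi|$, we get
\[
|\psi(x)|^{1/2}\leq|\psi(y)|^{1/2}+\rho_\Phi(x,y).
\]
Put $\beta:=1+|\psi|^{1/2}$ and $\sigma_{o,R}(x,y):=2^{-1/2}|\log\beta(x)-\log\beta(y)|$. Then
\[
\sigma_{o,R}(x,y)^2\leq\frac{(\beta(x)-\beta(y))^2}{2\beta(x)\beta(y)}\leq\frac{\rho_\Phi(x,y)^2}{2\beta(x)\beta(y)}.
\]
Since $1+\phi\leq\beta^2$, inequality~\eqref{E:cert} applied to $u/\beta$ shows that $\sigma_{o,R}$ is weakly intrinsic. We have $\beta(o)\geq\sqrt R$, and $\beta=1$ outside a finite set. So every ray from $o$ has $\sigma_{o,R}$-length at least $2^{-3/2}\log R$.

In case (ii), repeat the proof of Theorem~\ref{T:3} with $w=0$, keeping in $\mathcal Y$ only the pairs $(0,\phi)$. We lose~\eqref{E:pos}, but it was used only to prove $H\geq w$. Hence~\eqref{E:cert} holds for some pair with $F=0$, and again $1+\phi(o)\geq R$. Put $\beta:=1+|\phi|$ and
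\[
\sigma_{o,R}(x,y)^2:=\frac12|\log\beta(x)-\log\beta(y)|\leq\frac{\rho_\Phi(x,y)^2}{2\sqrt{\beta(x)\beta(y)}}.
\]
Applying~\eqref{E:cert} to $u/\sqrt\beta$ shows that $\sigma_{o,R}$ is weakly intrinsic. The sum of $\sigma_{o,R}^2$ along any ray from $o$ is at least $\frac12\log R$.

In both cases, let $(o_j)_{j\geq1}$ list each vertex infinitely often. Choose $R_j$ so that the lower bound just obtained is at least $4^j$. Then $\sigma^2:=\sum_j2^{-j}\sigma_{o_j,R_j}^2$ satisfies~\eqref{E:weak}, and in particular is finite on every edge. Since $\sigma^2\geq2^{-j}\sigma_{o_j,R_j}^2$ for each $j$, the required series diverges along every ray. $\hfill\square$

\section{Examples}

The first example shows that Theorem~\ref{T:1} fails if only $p$, rather than $sp(s)$, is assumed to be monotone.

\begin{ex}\label{X:monotone}
For $n\geq1$ let $t_n:=\exp(-2^n)$. Define $p(s):=1/(2t_n)$ for $t_n\leq s\leq2t_n$, and $p(s):=1/s$ elsewhere. This function is non-increasing. Each interval $[t_n,2t_n]$ contributes $\log2-1/2<1/5$ to the integral of $1/s-p(s)$. Therefore
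\[
\int_{t_{n+1}}^{t_n}s\exp\Big(2\int_s^1p\Big)\,ds\geq2^ne^{-2(n+1)/5},
\]
and~\eqref{E:test} holds.

On the half-line $V=\{1,2,\dots\}$, put
\[
\sigma(n,n+1)=\sigma_n:=t_n-t_{n+1},\qquad b(n,n+1):=9^{-n}\sigma_n^{-2},\qquad\mu(n):=10\cdot9^{-n}.
\]
Then $\sigma$ is intrinsic and $D(n)=t_n$. Take $W(n):=\frac12p(D(n))^2=1/(8t_n^2)$. The solution of $(\Delta_{b,\mu}+W)v=0$ with $v(1)=1$ is increasing, and for $n\geq2$
\[
\frac{v(n+1)}{v(n)}\leq1+\frac{b(n-1,n)+\mu(n)W(n)}{b(n,n+1)}\leq\frac94+\frac{9\sigma_n^2}{\sigma_{n-1}^2}.
\]
The right side tends to $9/4<3$, so $v\in\lw$. As at the end of the proof of Theorem~\ref{T:1}, it follows that $\Delta_{b,\mu}+W$ is not essentially self-adjoint.
\end{ex}

The second example shows that weakly intrinsic lengths cannot be replaced by intrinsic ones in Corollary~\ref{C:converse}(i).

\begin{ex}\label{X:diamonds}
Take vertices $x_1,x_2,\dots$ and, for each $n$, a further $n^4$ vertices, each adjacent to $x_n$ and $x_{n+1}$ only. Let $\mu\equiv1$, and let $b=1$ on all edges. Give the edges of the $n$-th block the length $\sigma=1/(\sqrt2\,n)$. For such an edge, joining $x\in\{x_n,x_{n+1}\}$ to a middle vertex $y$,
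\[
2\sigma^2|u(x)||u(y)|\leq\tfrac12\big(n^{-4}|u(x)|^2+|u(y)|^2\big).
\]
Summing over all edges gives~\eqref{E:weak}. Every ray has infinite $\sigma$-length, so every semibounded magnetic Schr\"odinger operator on this graph is essentially self-adjoint.

For an intrinsic length, on the other hand, the squared lengths of the edges in the $n$-th block add up to at most $2$. One of the $n^4$ two-step paths from $x_n$ to $x_{n+1}$ then has length at most $2n^{-2}$. Joining these paths produces a singular ray of finite length. Thus no intrinsic path metric on this graph is complete, and no intrinsic metric has $\Deg$ bounded on balls. In particular, the completeness criteria of~\cite{GKS,KMN} do not apply.
\end{ex}

\end{document}
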